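\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Span}[1]{\langle #1\rangle}
\newcommand{\be}{\bar\epsilon}

\title{Colimits of abelian subgroups: central products, asphericity and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The colimit $N_2(G)$ of the abelian subgroups of a group $G$ is the fundamental group of the classifying space for commutativity $B(2,G)$. Okay gave sufficient conditions for $N_2(G)$ to be a certain subgroup $D_2(G)$ of $G\times G$, and for $B(2,G)$ not to be a $K(\pi,1)$ space. We extend his computation to central products, where the Bogomolov multiplier appears. We determine exactly which symmetric, alternating and finite general linear groups give a $K(\pi,1)$ space. Finally we show that neither property has an effective characterization: both are undecidable for finite $2$--groups of class at most two.
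\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $G$, the tuples of pairwise commuting elements form a simplicial subset $B(2,G)$ of the classifying space $BG$. This space was introduced in \cite{ACT}, and it classifies principal bundles with commuting transition functions \cite{AG}. It was asked in \cite{ACT} whether $B(2,G)$ is a $K(\pi,1)$ space when $G$ is finite. The answer is positive if all non--central elements have abelian centralizers, and negative for extraspecial $2$--groups of order at least $32$ \cite{O14}.

The fundamental group of $B(2,G)$ is the colimit of the abelian subgroups of $G$,
$$
N_2(G)=\Span{(g),\ g\in G\mid (g)(h)=(gh)\text{ if }[g,h]=1}.
$$
Write $G'=[G,G]$ and $D_2(G)=\{(x,y)\in G\times G\mid xy\in G'\}$. There are natural surjections
$$
\epsilon:N_2(G)\to G,\quad (g)\mapsto g,\qquad\qquad \be:N_2(G)\to D_2(G),\quad (g)\mapsto (g,g^{-1}).
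$$
A non--trivial \emph{symplectic sequence} consists of elements $g_1,\dots,g_{2r}$ such that the commutators $[g_i,g_{i+r}]$ all equal one element $c\neq1$, and all other pairs commute. Okay \cite{O15} proved that $\be$ is an isomorphism for a group generated by such a sequence with $r\geq2$. He deduced that $B(2,G)$ is not a $K(\pi,1)$ space if a finite group $G$ contains such a sequence. The universal cover of $B(2,G)$ for extraspecial $G$ was later determined in \cite{O18}. Other work treats the map from $\pi_1$ of the coset poset to $G'$ \cite{AV}, nilpotent subgroups of higher class \cite{GV}, and some infinite groups \cite{AGS,AFS}. In this paper we strengthen both theorems of \cite{O15}, and we ask whether their hypothesis can be replaced by a necessary and sufficient one.

Recall that $G$ is a \emph{central product} of subgroups $H_1,\dots,H_r$ if these generate $G$ and commute with each other elementwise. We write $B_0(G)$ for the homological Bogomolov multiplier \cite{Mo}.

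\begin{thm}\label{A}
Let $G$ be a central product of subgroups $H_1,\dots,H_r$, $r\geq2$, which all have the same set of commutators. Then $\ker\epsilon$ is central in $N_2(G)$.
\begin{enumerate}
\item If $r\geq3$, or if $G$ is finite of odd order, there is an exact sequence
$$1\to B_0(G)\to N_2(G)\stackrel{\be}{\to} D_2(G)\to1.$$
\item If $H_1$ contains an element $x$ and an abelian subgroup $A$ with $G'=\{[x,a]\mid a\in A\}$, then $\be$ is an isomorphism.
\end{enumerate}
\end{thm}

Okay's theorem is the case $H_i=\Span{g_i,g_{i+r}}$ of (2). For finite $p$--groups of class two with cyclic commutator subgroup we also obtain a converse (Corollary \ref{cyclic}). For the symmetric, alternating and linear groups, which are among the examples of \cite{O15}, we find the exact range.

\begin{thm}\label{B}
The space $B(2,G)$ is a $K(\pi,1)$ space
\begin{enumerate}
\item for $G=\Sigma_n$ if and only if $n\leq4$;
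\item for $G=A_n$ if and only if $n\leq 6$;
\item for $G=\GL_n(\FF_q)$ if and only if $n\leq2$ or $(n,q)=(3,2)$;
\item for $G=\PSL_n(\FF_q)$, $n\geq3$, if and only if $(n,q)=(3,2)$ or $(3,4)$.
\end{enumerate}
\end{thm}

Symplectic sequences cover $n\geq8$ in (1) and (2), and $n\geq4$ in (3) and (4). For $\Sigma_5,\Sigma_6,\Sigma_7,A_7$ and the groups of $3\times3$ matrices we use three new obstructions.

For general finite groups the situation is different. Call a finite presentation a \emph{triple presentation} if the square of each generator is a relator and all other relators have length at most three.

\begin{thm}\label{C}
From a triple presentation of a group $\Gamma$ one can construct a finite $2$--group $G$ of class two such that $N_2(G)\cong D_2(G)\times\Gamma$, with $\be$ the first projection.
\end{thm}

\begin{thm}\label{D}
From a finite connected simplicial complex $L$ of dimension at most three one can construct a finite $2$--group $G$ of class at most two such that a covering space of $B(2,G)$ is homotopy equivalent to a wedge of at least one copy of $L$ and some circles. In particular $B(2,G)$ is a $K(\pi,1)$ space if and only if $L$ is.
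\end{thm}

We combine these with theorems of Slofstra \cite{Sl} and Collins--Miller \cite{CM} to show that no checkable condition is necessary and sufficient in either theorem of \cite{O15}.

\begin{thm}\label{E}
For each of the following properties, there is no algorithm which decides it from the multiplication table of a finite $2$--group $G$ of class at most two:
\begin{enumerate}
\item $\be:N_2(G)\to D_2(G)$ is an isomorphism;
\item $N_2(G)$ is finite;
\item $B(2,G)$ is a $K(\pi,1)$ space.
\end{enumerate}
\end{thm}

Groups with triple presentations are essentially the solution groups of binary linear systems, whose connection with commutative classifying spaces is studied in \cite{COS}. They are also the representation groups of geometries with three points on a line, as in \cite{IPS}. The proof of Theorem \ref{D} adapts the idea of deleting vertices from a cube complex, used in \cite{BB,Le}, to a variant of Mekler's groups \cite{Me}.

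Section \ref{s:pre} fixes notation and recalls some models of $B(2,G)$. Theorem \ref{A} is proved in Section \ref{s:central}, and it is used in Section \ref{s:kernel} to prove Theorem \ref{C}. The homotopical results and the decision problems are in Section \ref{s:ex}.

\section{Preliminaries}\label{s:pre}

We use $[x,y]=xyx^{-1}y^{-1}$, and we write $\eta(g)$ or $(g)$ for the generators of $N_2(G)$. A \emph{$\nil_2$--map} is a map of groups which restricts to a homomorphism on every abelian subgroup. Such maps $G\to H$ correspond to homomorphisms $N_2(G)\to H$. If $x$ and $y$ commute then so do $(x)$ and $(y)$. In particular $\eta$ sends central elements to central elements. The kernel of $\epsilon$ is the normal closure of the elements
$$
\kappa(x,y)=(xy)^{-1}(x)(y),\qquad\text{and}\qquad \be(\kappa(x,y))=(1,[x,y]).
$$
If $G$ has class at most two, let $G\curlywedge G$ be the quotient of $\Lambda^2(G/G')$ by the elements $x\wedge y$ with $[x,y]=1$. Then $B_0(G)$ is the kernel of the commutator map $G\curlywedge G\to G'$ \cite{Mo}. The reader may take this as the definition.

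Let $\beta:X\times X\to Y$ be an alternating bilinear map of finite $\FF_2$--vector spaces. Choose a bilinear $b$ with $\beta(x,x')=b(x,x')+b(x',x)$. The central extension of $X$ by $Y$ with cocycle $b$ has commutator map $\beta$. We denote it by $G_\beta$.

Consider a family of non--empty finite sets which is closed under non--empty intersections. The non--empty subsets of its members form a simplicial complex. Send each simplex to the smallest member containing it. The fibers of this map of posets are simplices, so it is a homotopy equivalence by \cite[Proposition 1.6]{Qu}.

Now let $G$ be finite, and let $E(2,G)\to B(2,G)$ be the covering with fundamental group $\ker\epsilon$. The space $E(2,G)$ is homotopy equivalent to the poset of cosets of abelian subgroups of $G$. The universal cover is homotopy equivalent to the poset $\mathcal U(G)$ of cosets $n\eta(A)\subset N_2(G)$, where $A\subset G$ is abelian \cite[\S3]{O14}, \cite[\S2.3]{O18}. By the previous paragraph, $E(2,G)$ is also homotopy equivalent to the complex $\Delta(G)$ whose simplices are the non--empty subsets of cosets of abelian subgroups; this is the model of \cite{AV}. For the same reason we may compute $E(2,G)$ from the cosets of any collection of abelian subgroups which contains the maximal ones and is closed under intersections.

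\section{Central products}\label{s:central}

The following relation holds in every group. It replaces the computations with symplectic sequences in \cite[\S3]{O15}.

\begin{lem}\label{exchange}
If $x,y$ commute with $u,v$, and $[x,y][u,v]=1$, then $\kappa(x,y)\kappa(u,v)=1$.
\end{lem}
\begin{proof}
The elements $xu$ and $yv$ commute. Hence
$$(x)(y)(u)(v)=(xu)(yv)=(xyuv)=(xy)(uv),$$
and $(x),(y),(xy)$ commute with $(u),(v),(uv)$.
\end{proof}

Assume now the hypothesis of Theorem \ref{A}. The subgroup $G'$ lies in every $H_i$, so it is central and the commutator map is bimultiplicative.

\begin{lem}\label{function}
There is a function $f$ from the common set of commutators of the $H_i$ to the center of $N_2(G)$ such that $f(c^{-1})=f(c)^{-1}$ and
\begin{equation}\label{product}
\kappa(x_1\cdots x_r,\,y_1\cdots y_r)=\prod_i f([x_i,y_i]),\qquad x_i,y_i\in H_i.
\end{equation}
\end{lem}
\begin{proof}
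Let $x,y\in H_i$ and $c=[x,y]$. For $j\neq i$ choose $u,v\in H_j$ with $[u,v]=c^{-1}$. Lemma \ref{exchange} gives $\kappa(x,y)=\kappa(u,v)^{-1}$. Thus $\kappa(x,y)$ depends only on $i$ and $c$. Denote it by $f_i(c)$, so that $f_i(c)=f_j(c^{-1})^{-1}$. The left side commutes with $\eta(H_k)$ for $k\neq i$, and the right side commutes with $\eta(H_i)$. Since $(x_1\cdots x_r)=(x_1)\cdots(x_r)$, these sets generate $N_2(G)$, and $f_i(c)$ is central. The same equality gives \eqref{product} with $f_i$ in the $i$--th factor.

So $\kappa$ has central values, and associativity gives
\begin{equation}\label{cocycle}
\kappa(x,y)\kappa(xy,z)=\kappa(y,z)\kappa(x,yz).
\end{equation}
Taking $x,y\in H_i$ and $z=y^{-1}$ we get $f_i(c)f_i(c^{-1})=1$. Therefore $f_i=f_j$.
\end{proof}

\begin{lem}\label{bilinear}
If $r\geq3$, or if $G$ is finite of odd order, then $\kappa$ is bimultiplicative.
\end{lem}
\begin{proof}
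By Lemma \ref{function} we have $\kappa(y,x)=\kappa(x,y)^{-1}$. Suppose $r\geq3$. Let $x,y,z\in H_i$, and put $a=[x,y]$, $b=[x,z]$. In two other factors choose $u,v\in H_j$ and $u',v'\in H_k$ with commutators $a^{-1}$ and $b^{-1}$. Lemma \ref{exchange} applied to the pairs $x,yz$ and $uu',vv'$ gives $f(ab)=f(a)f(b)$. The claim follows from \eqref{product}.

Suppose that $G$ has odd order. For all $x,y\in G$ we have
$$[(x),(y)]=([x,y])\,\kappa(x,y)\kappa(y,x)^{-1}=([x,y])\,\kappa(x,y)^2 .$$
This element is central, so $N_2(G)$ has class at most two and $\kappa^2$ is bimultiplicative. A nilpotent group generated by finitely many elements of odd order has odd order. Hence $\kappa$ is bimultiplicative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{function} the kernel of $\epsilon$ is central and is generated by the values of $f$. It contains the kernel of $\be$.

(1) The map $\kappa$ is bimultiplicative and is trivial on commuting pairs, so it induces a surjection $G\curlywedge G\to\ker\epsilon$. Form the central extension of $G$ by $G\curlywedge G$ with multiplication $(x,s)(y,t)=(xy,s+t+x\wedge y)$. The section $x\mapsto(x,0)$ is a $\nil_2$--map, and the induced homomorphism sends $\kappa(x,y)$ to $x\wedge y$. Therefore $\ker\epsilon\cong G\curlywedge G$. Under this isomorphism $\be$ becomes the commutator map.

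(2) For $a,a'\in A$, equation \eqref{cocycle} gives $f([x,a])f([x,a'])=f([x,a][x,a'])$. So $f$ is a homomorphism from $G'$ onto $\ker\epsilon$. Since $\be f(c)=(1,c)$, the map $\be$ is injective.
\end{proof}

For example, (2) applies to the Heisenberg group of $(r+2)\times(r+2)$ matrices over any ring with unit, for $r\geq2$. As in \cite{O15}, whenever $\be$ is an isomorphism for $G$, the group $N_2(G)$ embeds in $N_2(\hat G)$ for every $\hat G\supset G$, because $D_2(G)\subset D_2(\hat G)$.

\begin{cor}\label{cyclic}
For a finite $p$--group $G$ of class two with $G'$ cyclic, the following are equivalent: $\be$ is an isomorphism; $N_2(G)$ is finite; $G$ contains a symplectic sequence with $r=2$ whose commutator generates $G'$.
\end{cor}
\begin{proof}
Choose $x,y$ such that $c=[x,y]$ generates $G'$. Let $H=\Span{x,y}$ and $K=C_G(H)$. For each $g\in G$ there is $h\in H$ with $[h,x]=[g,x]$ and $[h,y]=[g,y]$, so $G=HK$. If $K'=G'$, then every element of $G'$ is a commutator in $K$, and all three statements hold by Theorem \ref{A}(2).

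Otherwise $K'\subset\Span{c^p}$. Modulo $\Span{c^p}$, the commutator map is then pulled back from the determinant under a surjection $G\to\FF_p^2$. This form has rank two, which excludes the symplectic sequence. Moreover abelian subgroups of $G$ map into lines, so $N_2(G)$ maps onto the free product of the $p+1$ lines and is infinite.
\end{proof}

\begin{rem}
Theorem \ref{A}(1) fails for $2$--groups when $r=2$. Take $G=G_\beta$ with $X=\FF_2^3\oplus\FF_2^3$, $Y=\Lambda^2\FF_2^3$ and $\beta((v,u),(v',u'))=v\wedge v'+u\wedge u'$. Then $G\curlywedge G=Y$, so $B_0(G)=0$. Let $\chi$ take the value $0\in\ZZ/2$ on the zero vector and $1$ on the others. Since $\chi(v)+\chi(v')+\chi(v+v')=\chi(v\wedge v')$, the function $\chi(v)+\chi(u)$ is a $\nil_2$--map. As $\chi(v\wedge v')$ is not bilinear, $\kappa$ is not bimultiplicative, and $\be$ is not injective.
\end{rem}

\section{Prescribing the kernel}\label{s:kernel}

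In this section we prove Theorem \ref{C}. All vector spaces are over $\FF_2$. We first encode $\Gamma$ by a set of planes in a vector space. Then we build a group whose commuting pairs project onto exactly these planes. We will use an exact form of the self--correction argument of \cite{BLR}.

\begin{lem}\label{sparse}
Let $V$ be a finite vector space and $S\subset V-\{0\}$ with $4|S|<|V|$. Let $\phi$ be a map from $V-S$ to a group such that $\phi(x)\phi(y)=\phi(x+y)$ whenever $x,y,x+y\notin S$. Then $\phi$ extends to a homomorphism on $V$.
\end{lem}
\begin{proof}
We have $\phi(0)=1$ and $\phi(x)^2=1$. Call $x$ admissible for $a\in V$ if $x,x+a\notin S$. If $x$ and $z$ are admissible and $x+z\notin S$, then
$$\phi(x)\phi(x+a)=\phi(x)\phi(x+z)\,\phi(x+z)\phi(x+a)=\phi(z)\phi(z+a).$$
Since $4|S|<|V|$, any two admissible vectors are related in this way to a common $z$. So $\Phi(a)=\phi(x)\phi(x+a)$ is well defined, and it extends $\phi$. Choosing $x$ with $x,x+a,x+a+b\notin S$ shows that $\Phi(a)\Phi(b)=\Phi(a+b)$.
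\end{proof}

A relator of length at most three which does not consist of three distinct generators is either redundant or eliminates a generator. So we may assume that
$$\Gamma=\Span{x_1,\dots,x_m\mid x_i^2=1,\ \ x_ix_jx_k=1\text{ for }\{i,j,k\}\in T},$$
where $T$ is a set of three--element subsets. The three generators in a relation commute, so their order is irrelevant.

We choose $V=\FF_2^n$ and disjoint subsets $\Omega_1,\dots,\Omega_m$ of $V-\{0\}$, with union $\Omega$, as follows.
\begin{enumerate}
\item[(a)] The planes whose non--zero vectors all lie in $\Omega$ correspond bijectively to $T$. The plane of $\{i,j,k\}$ has one vector in each of $\Omega_i,\Omega_j,\Omega_k$.
\item[(b)] For each $i$ the sums $a+a'$ with $a,a'\in\Omega_i$ span $V$.
\item[(c)] $32(|\Omega|+1)<|V|$.
\end{enumerate}
To do this, start with $|T|$ independent planes. Then, as long as (b) fails for some $i$, add to $\Omega_i$ a non--zero vector outside the affine span of $\Omega_i$ and outside $\Omega\cup(\Omega+\Omega)$. This preserves (a). At all times $|\Omega|\leq3|T|+m(n+1)$, so for large $n$ these choices are possible and (c) holds.

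Identify a plane $\Span{v,v'}$ with the decomposable element $v\wedge v'\in\Lambda^2V$. Let $C$ consist of the planes which avoid $\Omega$, the planes with two vectors in the same $\Omega_i$, and the planes of (a). Define $\gamma:V\to\Gamma$ to be $x_i$ on $\Omega_i$ and $1$ outside $\Omega$. It is a homomorphism on each plane in $C$. Put
$$M=\Span{[v],\ v\in V\mid [v][v']=[v+v']\text{ if }v\wedge v'\in C\cup\{0\}}.$$

\begin{lem}\label{M}
The map $M\to\Gamma\times V$, $[v]\mapsto(\gamma(v),v)$, is an isomorphism.
\end{lem}
\begin{proof}
By Lemma \ref{sparse} there is a homomorphism $s:V\to M$ with $s(v)=[v]$ for $v\notin\Omega$. Let $a,a'\in\Omega_i$. By (a) we have $a+a'\notin\Omega$, so $[a']=[a]s(a+a')=s(a+a')[a]$. It follows that $y_i=[a]s(a)$ does not depend on $a\in\Omega_i$, and that it commutes with $s(a+a')$. By (b) it commutes with $s(V)$. The relations of $M$ now give $y_i^2=1$, and $y_iy_jy_k=1$ for $\{i,j,k\}\in T$. The inverse map is given by $x_i\mapsto y_i$ and $s$.
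\end{proof}

Let $\mathcal P$ be the set of subspaces $P\subset\Lambda^2V$ which are spanned by elements of $C$, and whose non--zero decomposable elements all lie in $C$. It contains $\Span{c}$ for $c\in C$, and it contains $\Lambda^2E$ for each subspace $E\subset V$ avoiding $\Omega$.

\begin{lem}\label{linear}
The set $C$ spans $\Lambda^2V$. Let $g$ be a function from $C\cup\{0\}$ to a vector space which agrees with a linear map on each $P\in\mathcal P$. Then $g$ extends to a linear map on $\Lambda^2V$.
\end{lem}
\begin{proof}
Fix $y\notin\Omega$ and let $S_y=\Omega\cup(\Omega+y)$. For $x\notin S_y$ we have $x\wedge y\in C\cup\{0\}$. Such $x$ span $V$, and so do such $y$. This proves the first statement.

If $x,x',x+x'\notin S_y$, then $\Span{x,x',y}$ avoids $\Omega$. So by Lemma \ref{sparse} the function $x\mapsto g(x\wedge y)$ on $V-S_y$ extends to a linear map $g_y$ on $V$. If $y,y',y+y'\notin\Omega$, then $g_y+g_{y'}+g_{y+y'}$ vanishes outside $\Omega+\Span{y,y'}$, and hence everywhere. Applying Lemma \ref{sparse} again we obtain a bilinear map $\lambda$ with $\lambda(x,y)=g_y(x)$ for $y\notin\Omega$. The quadratic map $\lambda(y,y)$ vanishes outside $\Omega$, while a non--zero quadratic form is non--zero on at least a quarter of $V$. So $\lambda$ is alternating. We regard it as a linear map on $\Lambda^2V$. It agrees with $g$ on the planes avoiding $\Omega$.

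Let $c=a\wedge b\in C$ be arbitrary. By (c) we can choose, one basis vector at a time, a subspace $F=\Span{u_1,u_2,v_1,v_2}$ of dimension four such that $t+\Span{a,b}$ avoids $\Omega\cup\{0\}$ for all non--zero $t\in F$. Put $u_3=u_1+u_2$, $v_3=v_1+v_2$, and
$$d_i=u_i\wedge v_i,\qquad m_i=c+a\wedge v_i+u_i\wedge b\qquad(i=1,2,3).$$
The six elements $d_i$ and $d_i+m_i=(a+u_i)\wedge(b+v_i)$ are planes avoiding $\Omega$. Their span $P$ contains $m_1+m_2+m_3=c$. It remains to show that $P\in\mathcal P$, since then $g(c)=\lambda(c)$.

Consider the projection $\Span{a,b}\oplus F\to F$. A decomposable element of $P$ with non--zero image in $\Lambda^2F$ is a plane which projects injectively, so it avoids $\Omega$. The $d_i$ are independent, so the non--zero elements of $P$ with zero image are $c$, the $m_i$ and the $m_i+c$. All but $c$ have rank four.
\end{proof}

We now define the group. For $P\in\mathcal P$ let $U_P=\bigoplus_{i=1}^3(\FF_2e_i\oplus P_i)$, where $P_i$ is a copy of $P$. Define a linear map
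$$\omega_P:P\to\Lambda^2U_P,\qquad \omega_P(c)=e_1\wedge c_1+e_2\wedge c_2+e_3\wedge c_3,$$
where $c_i\in P_i$ is the copy of $c$. The element $\omega_P(c)$ has rank six if $c\neq0$. Put
$$U=\bigoplus_{P\in\mathcal P}U_P,\qquad X=V\oplus U^3,\qquad Y=(\Lambda^2V\oplus\Lambda^2U)/R,$$
where $R$ is spanned by the pairs $(c,\omega_P(c))$ with $c\in P\in\mathcal P$. Let $G=G_\beta$, where $\beta:X\times X\to Y$ is given by
$$\beta\big((v,u_1,u_2,u_3),(v',u'_1,u'_2,u'_3)\big)=\Big(v\wedge v',\ \sum_i u_i\wedge u_i'\Big)\bmod R.$$
Then $G'=Y$, and $\Lambda^2U\to Y$ is onto because $C$ spans $\Lambda^2V$.

\begin{lem}\label{select}
If two elements of $G$ commute, their components $v,v'\in V$ satisfy $v\wedge v'\in C\cup\{0\}$.
\end{lem}
\begin{proof}
We have $v\wedge v'=\sum_Pc_P$ and $\sum_i u_i\wedge u_i'=\sum_P\omega_P(c_P)$ for some $c_P\in P$. In the second equation the left side has rank at most six, and each non--zero $c_P$ contributes six to the rank of the right side. So at most one $c_P$ is non--zero, and $v\wedge v'$ lies in a member of $\mathcal P$.
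\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Write $N=N_2(G)$. By Lemma \ref{select} there is a homomorphism
$$\Theta:N\to D_2(G)\times\Gamma,\qquad (h)\mapsto\big((h,h^{-1}),\gamma(v)\big),$$
where $v$ is the component of $h$ in $V$. We show that it is an isomorphism.

Let $H$ and $K$ be the preimages in $G$ of $V$ and $U^3$. They commute, and $K$ is a central product of three subgroups with the same set of commutators. By Lemmas \ref{function} and \ref{bilinear} there is a homomorphism $\varphi:\Lambda^2U\to N$ such that $\kappa(k,k')=\varphi(\sum_i u_i\wedge u_i')$ for $k,k'\in K$ with components $u_i,u_i'$. Its image commutes with $\eta(K)$ and with $\eta(H)$, so it is central.

Suppose that $c=v\wedge v'$ lies in $P\in\mathcal P$, and let $h,h'\in H$ lift $v,v'$. Since $\omega_P(c)$ is a sum of three decomposable elements, Lemma \ref{exchange} gives
\begin{equation}\label{match}
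\kappa(h,h')=\varphi(\omega_P(c)).
\end{equation}
In particular the right side does not depend on $P$. By Lemma \ref{linear} there is a homomorphism $g:\Lambda^2V\to\varphi(\Lambda^2U)$ with $g|_P=\varphi\omega_P$ for all $P\in\mathcal P$.

Let $Z=\eta(Y)\varphi(\Lambda^2U)$, a central subgroup of $N$. Lemma \ref{select} gives a homomorphism $N/Z\to M\times U^3$. It has an inverse. Indeed, modulo $Z$ a generator depends only on its image in $X$, the generators from $V$ satisfy the relations of $M$ by \eqref{match}, those from $U^3$ multiply as in $U^3$, and the two kinds commute. Thus $N/Z\cong\Gamma\times X$ by Lemma \ref{M}.

We have $\Theta(Z)=Y\times Y\subset D_2(G)$ and $D_2(G)/(Y\times Y)\cong X$. The induced map on the quotients is the isomorphism just found. So $\Theta$ is onto, and its kernel lies in $Z\cap\ker\epsilon=\varphi(\Lambda^2U)$. If $\Theta\varphi(\xi)=1$, then $(0,\xi)\in R$. This means that $\xi=\sum_P\omega_P(c_P)$ with $\sum_Pc_P=0$, and therefore $\varphi(\xi)=g(\sum_Pc_P)=1$.
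\end{proof}

\section{Examples and applications}\label{s:ex}

\subsection*{Homotopy type of $B(2,G)$}

By \cite{O15}, if $G$ is finite and $B(2,G)$ is a $K(\pi,1)$ space, then $\ker\epsilon$ is torsion free. We need a stronger statement.

\begin{pro}\label{smith}
Let $G$ be finite, suppose that $B(2,G)$ is a $K(\pi,1)$ space, and let $p$ be a prime.
\begin{enumerate}
\item Every finite $p$--subgroup of $N_2(G)$ is abelian and maps injectively to $G$.
\item If $x,y\in G$ are $p$--elements and $(x),(y)$ are conjugate in $N_2(G)$, then $x=y$.
\end{enumerate}
\end{pro}
\begin{proof}
The poset $\mathcal U(G)$ is contractible and finite dimensional. By Smith theory \cite[\S VII.10]{Br}, the fixed set of a finite $p$--subgroup of $N_2(G)$ is $\FF_p$--acyclic, hence non--empty and connected. The stabilizers are the conjugates of the groups $\eta(A)$, which proves (1).

Label each coset $n\eta(A)$ fixed by $(x)$ with the element $n^{-1}(x)n\in\eta(A)$. The label does not depend on the representative $n$, because $A$ is abelian. Comparable cosets therefore have the same label, and so the label is constant. If $n^{-1}(x)n=(y)$, the cosets $\eta(\Span x)$ and $n\eta(\Span y)$ are fixed and have labels $(x)$ and $(y)$.
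\end{proof}

In the other direction we use non--positive curvature, as for triangles of groups \cite{St}. For a finite non--abelian group $G$, let $\mathcal A$ be the set of maximal abelian subgroups. Let $\mathcal C$ be the set of subgroups, other than the center $Z$, which are intersections of two distinct members of $\mathcal A$.

\begin{pro}\label{girth}
Suppose that distinct members of $\mathcal C$ intersect in $Z$, and that the inclusion graph on $\mathcal C\cup\mathcal A$ has no cycle of length less than $12$. Then $B(2,G)$ is a $K(\pi,1)$ space.
\end{pro}
\begin{proof}
The collection $\{Z\}\cup\mathcal C\cup\mathcal A$ is closed under intersections, and its coset poset has dimension at most two. Give the triangles $gZ\subset gC\subset gA$ congruent Euclidean metrics with angles $\pi/6,\pi/2,\pi/3$ at these vertices. The link of $gZ$ is the inclusion graph. The link of $gC$ is bipartite, so its cycles have length at least $4$. The link of $gA$ is bipartite, and it has no $4$--cycle because distinct members of $\mathcal C$ intersect in $Z$. Thus every cycle in a link has angular length at least $2\pi$. By the link condition and the Cartan--Hadamard theorem \cite[II.5.6, II.4.1]{BH}, the universal cover is contractible.
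\end{proof}

We turn to Theorem \ref{D}. By \cite{PS} we may subdivide $L$ so that it is a flag complex in which every $4$--cycle has a diagonal. Let $\hat V$ be the $\FF_2$--vector space with basis $e_i$ indexed by the vertices, and let $V$ be the subspace of vectors with coordinate sum zero. For a simplex $\sigma$, possibly empty, let $V_\sigma\subset V$ consist of the vectors supported in $\sigma$. Let $\Delta_0$ be the complex of non--empty subsets of cosets $x+V_\sigma\subset V$. Put $G=G_\beta$, where
$$\beta:V\times V\to\Lambda^2\hat V/\Span{e_i\wedge e_j\mid ij\text{ an edge}},\qquad\beta(u,v)=u\wedge v .$$

\begin{lem}\label{core}
The space $E(2,G)$ is homotopy equivalent to the wedge of $\Delta_0$ with some circles.
\end{lem}
\begin{proof}
By Section \ref{s:pre}, $E(2,G)$ is homotopy equivalent to the complex of subsets of cosets of isotropic subspaces of $V$. We have $\beta(u,v)=0$ if and only if $u_iv_j=u_jv_i$ for all non--adjacent vertices $i\neq j$. So each $V_\sigma$ is isotropic. Since $L$ is flag, an isotropic subspace in which every support is a simplex lies in some $V_\sigma$.

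Suppose that the support of $v\in V$ is not a simplex. Let $S$ be the set of vertices of the support which are not adjacent to some other vertex of the support. Let $\tau$ be the set of vertices adjacent to all of $S$. Because $4$--cycles have diagonals, $\tau$ is a simplex and the non--adjacency graph on $S$ is connected. The support of $v$ lies in $S\cup\tau$. Hence $\beta(u,v)=0$ forces $u$ to be constant on $S$ and zero outside $S\cup\tau$. The vectors of $V$ with these two properties form an isotropic subspace $I_v$. So $I_v$ is the only maximal isotropic subspace containing $v$. A vector of $I_v$ is supported on a simplex exactly when it lies in $V_\tau$.

It follows that the simplex on a coset of $I_v$ meets the union of $\Delta_0$ and the other maximal simplices in the disjoint simplices on its $V_\tau$--cosets. These lie in $\Delta_0$, which is connected. Attaching such a simplex adds only circles to the homotopy type.
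\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
By Lemma \ref{core} it suffices to find a covering of $\Delta_0$ which is homotopy equivalent to a wedge of copies of $L$. Let $W$ be the right--angled Coxeter group of $L$, and $W^+$ the subgroup of elements of even length. Let $W_\sigma$ be the finite subgroup generated by a simplex $\sigma$. Define $\tilde\Delta_0$ to be the complex of non--empty subsets of $W^+$ which lie in some coset $wW_\sigma$. The abelianization $W\to\hat V$ maps each $W_\sigma\cap W^+$ isomorphically onto $V_\sigma$, compatibly with intersections. So $\tilde\Delta_0\to\Delta_0$ is an isomorphism on the star of each vertex, and is a covering.

Let $\mathcal D$ be the poset of all cosets $wW_\sigma$, and let $\mathcal D^+$ be obtained by removing the singletons $\{w\}$ with $w$ of odd length. Send each simplex of $\tilde\Delta_0$ to the smallest coset containing it. As in Section \ref{s:pre}, this is a homotopy equivalence $\tilde\Delta_0\to\mathcal D^+$.

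The realization of $\mathcal D$ is the Davis complex. It is the union of the chambers $wK$, where $K$ is the cone with apex $\{1\}$ on the barycentric subdivision $\partial K$ of $L$. List $W$ in order of non--decreasing length. Each $wK$ with $w\neq1$ meets the union of the earlier chambers in a contractible subcomplex of $w\partial K$, namely the union of the mirrors indexed by the descent set of $w$ \cite[\S4.7, \S\S8.1--8.2]{Da}. The realization of $\mathcal D^+$ is obtained by replacing $wK$ with $w\partial K$ for $w$ of odd length. Assemble it in the same order. An element of even length does not change the homotopy type, and an element of odd length adds a wedge summand $L$.

The last statement follows because a wedge of connected complexes is aspherical if and only if each summand is.
\end{proof}

\begin{rem}
If $L$ is a $2$--sphere, then $\tilde\Delta_0$ is simply connected, and $\ker\epsilon$ is the free product of $[W,W]$ and a free group. This group is torsion free, although $B(2,G)$ is not a $K(\pi,1)$ space. So the converse of the torsion criterion of \cite{O15} is false.
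\end{rem}

\subsection*{Examples}

The first obstruction is an explicit sphere. Permutations are composed from right to left.

\begin{pro}\label{five}
Let $G$ be a finite group containing $\Sigma_5$, in which the subgroup $F=\Span{(14),(35)}$ is its own centralizer. Then $\pi_2B(2,G)\neq0$.
\end{pro}
\begin{proof}
Put $\sigma=(12345)$, $c=(1324)$ and $\iota=c^2=(12)(34)$. Since $\sigma\iota=(135)$ has order three, we can identify $A_5$ with the rotation group of an icosahedron so that $\sigma$ is the rotation by $2\pi/5$ about a vertex $v$, and $\iota$ is the half--turn about the midpoint $m$ of an edge at $v$. Divide each face into four triangles using the midpoints of the edges. Define a map on the $42$ vertices of this sphere by
$$f(gv)=g\sigma^2g^{-1},\qquad f(gm)=gcg^{-1},\qquad g\in A_5.$$
It is well defined and injective, because the centralizers of $\sigma^2$ and $c$ in $A_5$ are $\Span\sigma$ and $\Span\iota$. We compute
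$$f(v)^{-1}f(m)=(35),\qquad f(v)^{-1}f(\sigma m)=(14),\qquad f(m)^{-1}f(\sigma m)=(14)(35).$$
Every edge is a translate of $\{v,m\}$ or $\{m,\sigma m\}$, so $f(x)^{-1}f(y)$ is an involution for each edge $\{x,y\}$. Two involutions whose product is an involution commute. Hence $f$ embeds the sphere in $\Delta(G)$.

The triangle $\{v,m,\sigma m\}$ maps to a face $T_0$ of the tetrahedron on $\sigma^2F$. This tetrahedron has another face $T_1$ which is not in the sphere. The differences of the vertices of each face generate $F$, so by the hypothesis on $F$ no other tetrahedron contains $T_0$ or $T_1$. The mod $2$ cochain supported on $T_0$ and $T_1$ is therefore a cocycle, and it takes the value $1$ on the sphere.
\end{proof}

For the second obstruction, let $Q$ be the group generated by involutions $t_{ij}=t_{ji}$, for distinct $i,j\in\{1,\dots,6\}$, with the relations
\begin{equation}\label{klein}
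[t_{ij},t_{kl}]=1,\qquad (t_{ij}t_{kl})(t_{ik}t_{jl})(t_{il}t_{jk})=1\qquad(i,j,k,l\text{ distinct}).
\end{equation}
The lifts of the transpositions satisfy these relations, so there are homomorphisms $Q\to N_2(\Sigma_6)\to\Sigma_6$.

\begin{lem}\label{six}
The subgroup $\Span{t_{12}t_{34},t_{13}}$ of $Q$ is dihedral of order eight, and it maps injectively to $\Sigma_6$. The normal closure of $t_{12}$ is $Q$.
\end{lem}
\begin{proof}
The relations give
\begin{equation}\label{rewrite}
t_{ij}t_{ik}=t_{kl}\,t_{il}\,t_{jk}\,t_{jl}.
\end{equation}
Comparing the expressions for $t_{12}t_{13}$ with $l=4$ and $l=5$, we find
$$t_{23}(t_{25}t_{24})t_{23}=t_{15}t_{35}t_{34}t_{14}.$$
The right side commutes with $t_{26}$. So $t_{23}t_{26}t_{23}$ commutes with $t_{25}t_{24}$, which equals $t_{14}t_{12}t_{45}t_{15}$ by \eqref{rewrite}. It also commutes with $t_{14},t_{45},t_{15}$, and hence with $t_{12}$. By symmetry,
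\begin{equation}\label{star}
[t_{ij}t_{ik}t_{ij},\,t_{il}]=1\qquad(i,j,k,l\text{ distinct}).
\end{equation}
Put $d=t_{12}t_{34}$ and
$$e=dt_{13}d=t_{34}(t_{12}t_{13}t_{12})t_{34}=t_{12}(t_{34}t_{13}t_{34})t_{12}.$$
By \eqref{star} the element $e$ commutes with $t_{15},t_{16},t_{35},t_{36}$. It commutes with $t_{56}$, and so with $t_{13}$ by \eqref{klein}. Thus $(dt_{13})^4=1$. The image of $\Span{d,t_{13}}$ in $\Sigma_6$ is dihedral of order eight, which proves the first statement.

We have shown that $e$ commutes with all generators not involving $2$ or $4$. By symmetry $e'=dt_{24}d$ commutes with all generators not involving $1$ or $3$. Since $d$ commutes with $t_{24}t_{13}$, we have $ee'=t_{24}t_{13}$. So the element $w=t_{24}e=t_{13}e'$ commutes with the generators of both kinds. By \eqref{klein} these generate $Q$, and $w$ is central.

Consequently $t_{24}$ is central in any quotient of $Q$ in which $t_{13}=1$, and similarly for every pair of disjoint indices. Let $\bar Q$ be the quotient by the normal closure of $t_{12}$. The generators disjoint from $\{1,2\}$ are central in $\bar Q$. Every generator is disjoint from one of these or from $\{1,2\}$, so $\bar Q$ is abelian modulo its center. In the abelianization, the five relations \eqref{klein} on a set of five indices show that the product of its ten generators is $1$. Dividing by one of these relations gives $t_{ij}t_{ik}t_{il}t_{im}=1$ for distinct $i,j,k,l,m$. Hence $t_{ij}$ is independent of $j$, and all generators are equal to $t_{12}=1$. So $\bar Q$ is nilpotent and perfect, that is, trivial.
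\end{proof}

For the third obstruction let $a\in\FF_q^\times$. Denote by $\Aff_a$ the group of affine transformations of $\FF_q^2$ whose linear part has determinant in $\Span a$.

\begin{pro}\label{affine}
If a finite group $G$ contains $\Sigma_6$, or contains $\Aff_a$ for some $a\neq1$, then $B(2,G)$ is not a $K(\pi,1)$ space.
\end{pro}
\begin{proof}
In the first case $N_2(G)$ contains a dihedral group of order eight by Lemma \ref{six}, and Proposition \ref{smith}(1) applies.

In the second case let $t_v$ be the translation by $v$, and $d_x$ the homothety with center $x$ and ratio $a$. Given a basis $v,w$, we have $d_x=h_xk_x=k_xh_x$. Here $h_x$ fixes the line $x+\FF_qw$ pointwise and stretches the direction $v$ by $a$, and $k_x$ is defined in the same way with $v,w$ exchanged. Since $k_{x+v}=k_x$,
$$(d_x)(d_{x+v})^{-1}=(h_x)(h_{x+v})^{-1}.$$
The right side commutes with $(t_w)$, and it is unchanged when $x$ is replaced by $x+w$. The vectors $w\notin\FF_qv$ generate $\FF_q^2$. Hence $\tau(v)=(d_x)(d_{x+v})^{-1}$ is independent of $x$ and commutes with every $(t_w)$. It follows that $\tau:\FF_q^2\to N_2(G)$ is a homomorphism. Let $p$ be the characteristic. As $d_0d_v^{-1}=t_{(a-1)v}$, the element $\tau(v)(t_{(a-1)v})^{-1}$ lies in $\ker\epsilon$ and has order dividing $p$.

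Suppose that $B(2,G)$ is a $K(\pi,1)$ space. Then this element is trivial. Arguing in the same way with $a^{-1}$ we obtain
$$(d_v)(d_0)^{-1}=(t_{(1-a)v}),\qquad (d_0)^{-1}(d_v)=(t_{(a^{-1}-1)v}).$$
The left sides are conjugate, and the two translations are distinct for $v\neq0$. This contradicts Proposition \ref{smith}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We begin with the groups which do not give a $K(\pi,1)$ space.
\begin{enumerate}
\item Proposition \ref{five} applies to $\Sigma_5$. It also applies to $A_7$, with $\Sigma_5$ embedded by multiplying the odd permutations by $(67)$. Indeed an element centralizing the image of $F$ preserves $\{1,4\}$, $\{3,5\}$ and $\{6,7\}$, and the even permutations doing so form the image of $F$.
\item The groups $\Sigma_n$ for $n\geq6$ and $A_n$ for $n\geq8$ contain $\Sigma_6$.
\item For $q\geq3$ the group $\GL_3(\FF_q)$ contains $\Aff_a$ for some $a\neq1$. For $q\neq2,4$ we can take $a$ to be a cube, and then $\Aff_a$ embeds in $\PSL_3(\FF_q)$.
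\item For $n\geq4$ the groups $\GL_n(\FF_q)$ and $\PSL_n(\FF_q)$ contain the symplectic sequence of elementary matrices $E_{12},E_{13},E_{2n},E_{3n}$, so \cite{O15} applies.
\end{enumerate}

The remaining groups are abelian or satisfy the hypothesis of Proposition \ref{girth}. In $\Sigma_3,A_4,A_5$ and $\GL_2(\FF_q)$ non--central elements have abelian centralizers, so $\mathcal C$ is empty. In $\Sigma_4$ the members of $\mathcal C$ are generated by the double transpositions. Only the normal four--group contains more than one of them, so the graph is a forest.

In $A_6$, $\GL_3(\FF_2)=\PSL_3(\FF_2)$ and $\PSL_3(\FF_4)$, the involutions are the only non--trivial elements with non--abelian centralizer, and this centralizer is a Sylow $2$--subgroup \cite{Atlas}. The Sylow subgroups are unitriangular groups of $3\times3$ matrices over $\FF_2$ or $\FF_4$, in which non--central elements have abelian centralizers. So $\mathcal C$ consists of the centers of the Sylow $2$--subgroups, and these intersect trivially. Each of them lies in exactly two elementary abelian members of $\mathcal A$. The other members of $\mathcal A$ contain at most one member of $\mathcal C$, so they lie on no cycle.

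After removing them, the graph is the barycentric subdivision of an incidence graph. For the linear groups the elementary abelian subgroups are the groups of elations with a given center or axis, and we get the incidence graph of a projective plane, of girth $6$. For $A_6$ we get the incidence graph of the pairs and the partitions of six letters into three pairs, of girth $8$.
\end{proof}

We have not determined which of the groups $\PSL_2(\FF_q)$ give a $K(\pi,1)$ space.

\subsection*{Decision problems}

The \emph{solution group} of a linear system over $\FF_2$ is generated by involutions $z_1,\dots,z_n$, one for each variable, and a central element $J$ with $J^2=1$. For each equation, the generators which occur in it commute, and their product is $1$ or $J$ according to the right--hand side. Slofstra proved that no algorithm decides whether $J=1$, and that every finitely presented group embeds in a solution group \cite[Theorem 3.1, Corollary 3.3]{Sl}.

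Solution groups have triple presentations, and so does $Q$. To see this, introduce a new generator for each product of two commuting generators, and for the partial products in each relation. By Theorem \ref{C}, every finitely presented group therefore embeds in $N_2(G)$ for some finite $2$--group $G$.

\begin{proof}[Proof of Theorem \ref{E}]
All the constructions above are effective. By \cite{CM} no algorithm decides whether a finite $2$--complex is aspherical. So (3) follows from Theorem \ref{D}.

For (1) and (2), let $\Pi$ be a solution group with $n\geq1$. The group $\Pi\times\Span{e}$, where $e$ has order two, is generated by $J$ and the involutions $e,ez_1,\dots,ez_n$. For each of these $n+1$ involutions $y$, adjoin a copy of $Q$ and impose the relations $t_{12}=J$ and $t_{34}=y$. This gives a triple presentation of a group $\Gamma$.

If $J=1$, then every copy of $Q$ is trivial in $\Gamma$ by Lemma \ref{six}. So each $y$ is trivial, and $\Gamma=1$. If $J\neq1$, then $\Span{J,y}$ and $\Span{t_{12},t_{34}}$ are four--groups. In this case $\Gamma$ is an iterated amalgamated product along four--groups. At the last step both factors contain a copy of $Q$, which has more than four elements, so $\Gamma$ is infinite.

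Let $G$ be the group associated to $\Gamma$ in Theorem \ref{C}. If $J=1$ then $\be$ is an isomorphism and $N_2(G)$ is finite. If $J\neq1$ then $N_2(G)$ is infinite and $\be$ is not an isomorphism. An algorithm for (1) or (2) would thus contradict Slofstra's theorem.
\end{proof}

\end{document}
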